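\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}

\title{\large\bf A Short Proof of the Normal Form Theorem\\
for the Nonuniform Dichotomy Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of X. Zhang's theorem on finite jet normal forms of systems $\dot x=A(t)x+f(t,x)$ with a nonuniform dichotomy spectrum. We first introduce a weighted Lyapunov norm for the arguments of polynomials. We then show that one estimate, the same in every degree, survives each step of the normalization. This also improves the theorem. If $\varrho$ is the nonuniformity exponent, the Taylor coefficients of degree $r$ need only be $O(e^{-(r+1)\varrho|t|})$, and the order of the normal form is unrestricted. Finally we show that the factor $r+1$ is optimal.
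\end{abstract}

\section{Introduction and statement of the main results}\label{s1}

Poincar\'e's method removes the nonresonant terms of a vector field one degree at a time. Siegmund \cite{Si} carried it over to nonautonomous systems, with the intervals of the dichotomy spectrum in place of eigenvalues, and Wu and Li \cite{WL} treated analytic normalizations. For nonuniform dichotomies, spectral theorems were given by Zhang \cite{Zh} and by Chu, Liao, Siegmund, Xia and Zhang \cite{Chu}; see also \cite{Sil,XBO}. The goal of \cite{Zh}, and the last of its four theorems, is the corresponding normal form theorem for nonlinear systems. That is the theorem proved here.

Among later works, Barreira and Valls \cite{BV19} obtained normal forms in discrete time for a different, tempered spectrum. Casta\~neda and Jara \cite{CJ} extended Siegmund's theorem to general growth rates under uniformly bounded growth, and discussed the difficulties caused by nonuniform growth. We know of no proof of Zhang's theorem other than the original one.

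We recall the setting. A linear system $\dot x=A(t)x$ with evolution operator $\Phi(t,s)$ has a {\it nonuniform exponential dichotomy} if there are projections $P(t)$ with $P(t)\Phi(t,s)=\Phi(t,s)P(s)$ and
\[
\|\Phi(t,s)P(s)\|\le Ke^{\alpha(t-s)+\mu|s|}\ \ (t\ge s),\qquad
\|\Phi(t,s)(I-P(s))\|\le Ke^{\beta(t-s)+\nu|s|}\ \ (t\le s),
\]
where $0\le\mu<-\alpha$, $0\le\nu<\beta$ and $\max\{\mu,\nu\}\le\min\{-\alpha,\beta\}$. The {\it nonuniform dichotomy spectrum} $\Sigma(A)$ consists of the $\gamma\in\R$ for which $\dot x=(A(t)-\gamma I)x$ has no such dichotomy.

Zhang's theorem concerns systems in block form,
\begin{equation}\label{sys}
\dot x=A(t)x+f(t,x),\qquad A=\operatorname{diag}(A_1,\ldots,A_m),\qquad f(t,x)=O(|x|^2).
\end{equation}
Here $x=(x_1,\ldots,x_m)\in E_1\oplus\cdots\oplus E_m=\R^n$ and $|x|=\sum_i|x_i|$, with the Euclidean norm on each $E_i$. We write $f_r$ for the part of degree $r$ of the Taylor expansion of $f$ in $x$, and $p_r(t)$ for its vector of coefficients. The data of the theorem are constants $K\ge1$, $\sigma_i\le\rho_i$, $0\le\mu_i<-\alpha_i$ and $0\le\nu_i<\beta_i$ such that the evolution operators $\Phi_i$ of the blocks satisfy
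\begin{equation}\label{data}
\begin{aligned}
\|\Phi_i(t,s)\|&\le Ke^{(\rho_i+\alpha_i)(t-s)+\mu_i|s|}&&\text{for }t\ge s,\\
\|\Phi_i(t,s)\|&\le Ke^{(\sigma_i+\beta_i)(t-s)+\nu_i|s|}&&\text{for }t\le s.
\end{aligned}
\end{equation}

A vector monomial has {\it type} $(j,\tau)$ if it takes values in $E_j$ and has degree $\tau_i$ in $x_i$ for each $i$. It is {\it resonant} for a family of intervals $J_1,\ldots,J_m$ if
\[
J_j\cap(\tau_1J_1+\cdots+\tau_mJ_m)\ne\emptyset .
\]
Two families are {\it close to order $N$} if they have the same resonant monomials in degrees $2,\ldots,N$. Any sufficiently small enlargement of a family of compact intervals is close to it to order $N$.

\begin{theorem}[Zhang \cite{Zh}]\label{th1}
Let system \eqref{sys} be analytic or $C^\infty$, with $\Sigma(A_i)=[a_i,b_i]$. For the data \eqref{data} put $\varrho=\max_i\{\mu_i,\nu_i\}$ and $\sigma=\min_i\{-\alpha_i,\beta_i\}$. Suppose that $\varrho>0$ and $3<k<\sigma/\varrho$, and let $N$ be the largest integer less than $2k-4$. Suppose also that the intervals $[\sigma_i,\rho_i]$ and $[a_i,b_i]$ are close to order $N$, and that
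\begin{equation}\label{zh}
\|p_r(t)\|\le d_r\exp\Big(-\Big((r-1)k-\frac{(r+3)(r-2)}2\Big)\varrho|t|\Big),\qquad 2\le r\le N.
\end{equation}
Then a change of variables $x=y+h(t,y)$ takes \eqref{sys} to
\begin{equation}\label{nf}
\dot y=A(t)y+g(t,y)+R(t,y),\qquad R(t,y)=O(|y|^{N+1}).
\end{equation}
Here $h=h_2+\cdots+h_N$ and $g=g_2+\cdots+g_N$, where $h_r$ and $g_r$ are homogeneous polynomials of degree $r$ in $y$. For the intervals $[a_i,b_i]$, all monomials of $g$ are resonant and all monomials of $h$ are nonresonant. The coefficients of $h_r$ and $g_r$ are analytic or $C^\infty$, respectively, and are
\begin{equation}\label{rate}
O\Big(\exp\Big(-\frac{(r-1)(2k-4-r)}2\,\varrho|t|\Big)\Big).
\end{equation}
In particular they are bounded and tend to zero as $|t|\to\infty$.
\end{theorem}

We compare this with the wording of \cite{Zh}. The degree is written there as $2k-5$, which equals $N$ whenever it is an integer. The further assumptions made there, such as $\sigma/\varrho>4$, will not be needed. The rate \eqref{rate} for $h_r$ appears there in the proof, and we have added it to the statement.

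Closeness spells out the requirement in \cite{Zh} that $[\sigma_i,\rho_i]$ enlarge $[a_i,b_i]$ by a ``suitably small'' amount. For a nonresonant type whose two intervals are at distance $D$, the proof there takes this amount to be at most $D/(2|\tau|+2)$, which leaves a distance of at least $D/2$. (If the choice varies with the type, keep the largest $\sigma_i$ and the smallest $\rho_i$.) Some such requirement is necessary, as we show in Section \ref{s3}.

Both in \cite{Zh} and here, the theorem is stated for a system already in block form. We do not discuss the reduction to this form; for the effect of nonuniform changes of variables on the spectrum see \cite{GJ}.

We obtain Theorem \ref{th1} from a stronger result with simpler hypotheses. Given $\sigma_i\le\rho_i$, set
\[
\ell_i(u)=\max\{\sigma_iu,\rho_iu\},\qquad u\in\R .
\]

\begin{theorem}\label{th2}
Let $N\ge2$ and $\varrho\ge0$. Assume that $A$, $f$ and the derivatives of $f$ in $x$ up to order $N+1$ are continuous, and that for all $t,s\in\R$
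\begin{align}
\|\Phi_i(t,s)\|&\le Ke^{\ell_i(t-s)+\varrho\min\{|t|,|s|\}},&&1\le i\le m,\label{lin}\\
\|p_r(t)\|&\le d_re^{-(r+1)\varrho|t|},&&2\le r\le N.\label{dec}
\end{align}
Then a change of variables $x=y+h(t,y)$ takes \eqref{sys} to \eqref{nf}, where $h$ and $g$ are polynomials in $y$ with terms of degrees $2,\ldots,N$. For the intervals $[\sigma_i,\rho_i]$, the monomials of $h$ are nonresonant and those of $g$ are resonant. The coefficients of $h$ are bounded and $C^1$, and those of $g$ are $O(e^{-\varrho|t|})$. They are all analytic or $C^\infty$ if \eqref{sys} is.
\end{theorem}

Since $|s|\le\min\{|t|,|s|\}+|t-s|$, the estimates \eqref{data} always imply \eqref{lin}. So the order of the normal form is not limited by $\sigma/\varrho$. The case $\varrho=0$ is essentially Siegmund's theorem. The next result, which is not used in the proofs of the theorems, shows that \eqref{dec} is sharp.

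\begin{proposition}\label{pr3}
For no $r\ge2$ can the factor $r+1$ in \eqref{dec} be replaced by a smaller number.
\end{proposition}

The proof in \cite{Zh} represents the homological operator by Kronecker products, using several results of \cite{Ar,WL}, and estimates its inverse in a fixed norm. This loses a factor $e^{(r+1)\varrho|t|}$ in degree $r$. The losses must then be followed through the nonlinear recursion, and they add up to the term $3+4+\cdots+r=(r+3)(r-2)/2$ in \eqref{zh}. In our proof nothing is lost from one degree to the next, so there are no exponents to follow. We estimate one integral, and we use no result from the literature.

The recursion is Poincar\'e's. The integral that solves the homological equation is Siegmund's \cite{Si}, and it is also used in \cite{CJ,Zh}. Lyapunov norms are a standard tool of nonuniform hyperbolicity \cite{BV08}; they have been applied to normal forms of contractions in \cite{KS} and to smooth linearization in \cite{DZZ}. What we add is the way they are used. We weight the norm so that it is dominated by the fixed norm, and we apply it only to the arguments of a polynomial, whose values are still measured in the fixed norm.

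Section \ref{s2} contains the proofs of the two theorems, and Section \ref{s3} that of Proposition \ref{pr3}.

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s2}

\subsection{Preparation}

In this subsection we assume the hypotheses of Theorem \ref{th2}, and resonance refers to the intervals $[\sigma_i,\rho_i]$. For $v\in E_i$ define
\[
\|v\|_t=\sup_{u\in\R}\,e^{-\ell_i(u-t)-\varrho|u|}\,|\Phi_i(u,t)v| .
\]
For $v\in\R^n$ put $\|v\|_t=\sum_i\|\pi_iv\|_t$, where $\pi_i$ is the projection onto $E_i$.

\begin{lemma}\label{le1}
For all $t,s\in\R$ we have
\begin{align}
e^{-\varrho|t|}|v|\le\|v\|_t&\le K|v|,&&v\in\R^n,\label{n1}\\
\|\Phi(s,t)v\|_s&\le e^{\ell_i(s-t)}\|v\|_t,&&v\in E_i.\label{n2}
\end{align}
\end{lemma}

\begin{proof}
Taking $u=t$ gives the lower bound in \eqref{n1}, and \eqref{lin} gives the upper bound. Inequality \eqref{n2} follows from $\Phi_i(u,s)\Phi_i(s,t)=\Phi_i(u,t)$ and $\ell_i(u-t)\le\ell_i(u-s)+\ell_i(s-t)$.
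\end{proof}

Call a continuous family of $r$-linear maps $Q(t):(\R^n)^r\to\R^n$, $r\ge2$, {\it admissible} if
\[
|Q(t)[v_1,\ldots,v_r]|\le C\,\|v_1\|_t\cdots\|v_r\|_t
\]
with $C$ independent of $t$. No symmetry is required. Let $\B$ be the space of finite sums of polynomials $Q(t)[y,\ldots,y]$ with $Q$ admissible, and let $\F=e^{-\varrho|t|}\B$. Each space contains the homogeneous parts of its members. The change of variables will be found in $\B$, and the nonlinear terms will stay in $\F$.

\begin{lemma}\label{le2}
The spaces $\B$ and $\F$ have these properties.
\begin{itemize}
\item[$(a)$] The members of $\B$ have bounded coefficients.
\item[$(b)$] $f_2,\ldots,f_N\in\F$.
\item[$(c)$] If $h\in\B$ and $F\in\F$, then $F(t,y+h)\in\F$ and $(D_yh)F\in\F$.
\end{itemize}
\end{lemma}

\begin{proof}
The upper bound in \eqref{n1} gives $(a)$. By \eqref{dec}, the symmetric $r$-linear map of $e^{\varrho|t|}f_r$ is bounded by $C\prod_{q=1}^r(e^{-\varrho|t|}|v_q|)$, so the lower bound in \eqref{n1} gives $(b)$.

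Both expressions in $(c)$ are sums of terms $e^{-\varrho|t|}Q(t)[z_1,\ldots,z_r]$, where $Q$ is admissible and each $z_q$ is either $y$ or $Q_q(t)[y,\ldots,y]$ with $Q_q$ admissible. Give each occurrence of $y$ its own variable. The composite multilinear map is admissible because $\|Q_q(t)[\,\cdots]\|_t\le K|Q_q(t)[\,\cdots]|$.
\end{proof}

Next we solve the homological equation. Write
\[
Lh=\partial_th+(D_yh)A(t)y-A(t)h .
\]

\begin{lemma}\label{le3}
Every $F\in\F$ that is homogeneous of degree $r$ can be written as $F=Lh+g$, where $h\in\B$ and $g\in\F$ are homogeneous of degree $r$, $h$ is $C^1$ and has only nonresonant monomials, and $g$ is the resonant part of $F$. If $A$ and $F$ are analytic or $C^\infty$, so are $h$ and $g$.
\end{lemma}

\begin{proof}
Write $F=e^{-\varrho|t|}Q(t)[y,\ldots,y]$ with $Q$ admissible. It is the sum of the terms
\[
e^{-\varrho|t|}\pi_jQ(t)[\pi_{i_1}y,\ldots,\pi_{i_r}y].
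\]
Each term lies in $\F$ and has a single type $(j,\tau)$, where $\tau_i$ counts the indices $i_q$ equal to $i$. So we may assume that $F$ is one such term. If it is resonant, take $g=F$ and $h=0$.

Otherwise take $g=0$ and $h(t,y)=H(t)[y,\ldots,y]$, where
\[
H(t)[v_1,\ldots,v_r]=\int_\omega^te^{-\varrho|s|}\,\Phi(t,s)\,\pi_jQ(s)\big[\Phi(s,t)\pi_{i_1}v_1,\ldots,\Phi(s,t)\pi_{i_r}v_r\big]\,ds
\]
and $\omega=\pm\infty$ is to be chosen. By \eqref{lin} we have $e^{-\varrho|s|}\|\Phi_j(t,s)\|\le Ke^{\ell_j(t-s)}$. Together with \eqref{n2}, this bounds the integrand by $KCe^{\kappa(t,s)}\|v_1\|_t\cdots\|v_r\|_t$, where
\[
\kappa(t,s)=\ell_j(t-s)+\sum_i\tau_i\ell_i(s-t)=
\begin{cases}
\big(\rho_j-\sum_i\tau_i\sigma_i\big)\,|t-s|,&s\le t,\\[2pt]
\big(\sum_i\tau_i\rho_i-\sigma_j\big)\,|t-s|,&s\ge t.
\end{cases}
\]
Nonresonance says exactly that one of the two numbers in parentheses is negative. Choose $\omega=-\infty$ if it is the first, and $\omega=+\infty$ if it is the second. Then the integral of $e^{\kappa(t,s)}$ is finite and independent of $t$, so $H$ satisfies the bound required for admissibility.

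Factoring $\Phi(t,s)$ and $\Phi(s,t)$ through time $0$ removes $t$ from the integrand. Hence $H$ is $C^1$, and $h\in\B$. In terms of $F$ the definition reads
\begin{equation}\label{int}
h(t,y)=\int_\omega^t\Phi(t,s)F(s,\Phi(s,t)y)\,ds .
\end{equation}
For each solution $y(t)$ of $\dot y=Ay$, the function $z(t)=h(t,y(t))=\int_\omega^t\Phi(t,s)F(s,y(s))\,ds$ satisfies $\dot z=Az+F(t,y(t))$. This is the equation $Lh=F$. Finally, $\omega$ depends only on the type, so \eqref{int} applies to the whole part of the original $F$ of a given nonresonant type. The same factorization then gives the assertion on regularity.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

The substitution $x=y+h(t,y)$ takes \eqref{sys} to $\dot y=Ay+g+R$, where
\begin{equation}\label{conj}
(I+D_yh)R=f(t,y+h)-(D_yh)g-Lh-g .
\end{equation}
Let $F_r$ be the part of degree $r$ of $f(t,y+h)-(D_yh)g$. It involves only $f_2,\ldots,f_r$ and the $h_d,g_d$ with $d<r$. If these $h_d$ lie in $\B$ and these $g_d$ lie in $\F$, then $F_r\in\F$ by Lemma \ref{le2}. Lemma \ref{le3} then gives a nonresonant $h_r\in\B$ and a resonant $g_r\in\F$ with $Lh_r+g_r=F_r$. Starting from $F_2=f_2$, this defines $h_r$ and $g_r$ for $r=2,\ldots,N$, with the stated regularity.

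Lemma \ref{le2}$(a)$ gives the bounds on their coefficients. In particular $\|D_yh\|\le1/2$ on a ball about $0$ that does not depend on $t$, and $y\mapsto y+h(t,y)$ is a diffeomorphism of this ball onto its image. The right side of \eqref{conj} has no terms of degree at most $N$, so $R=O(|y|^{N+1})$. \qed

\medskip

By \eqref{conj}, the estimate of $R$ is locally uniform in $t$. It is uniform on $\R$ whenever the estimate $f-f_2-\cdots-f_N=O(|x|^{N+1})$ is.

\subsection{Proof of Theorem \ref{th1}}

From \eqref{data} and $|s|\le\min\{|t|,|s|\}+|t-s|$ we get
\begin{equation}\label{margin}
\|\Phi_i(t,s)\|\le Ke^{\ell_i(t-s)+\varrho\min\{|t|,|s|\}}\,e^{-(\sigma-\varrho)|t-s|}.
\end{equation}
Put $\lambda_r=(2k-4-r)\varrho/2$, so that $0<\lambda_N\le\cdots\le\lambda_2=(k-3)\varrho<\sigma-\varrho$. Condition \eqref{zh} is the same as
\begin{equation}\label{zh2}
\|p_r(t)\|\le d_re^{-(r+1)\varrho|t|}\,e^{-(r-1)\lambda_r|t|},\qquad 2\le r\le N.
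\end{equation}
Hence Theorem \ref{th2} applies. The intervals $[\sigma_i,\rho_i]$ and $[a_i,b_i]$ have the same resonances up to degree $N$, so we obtain the required normal form, with the coefficients of $h$ bounded and those of $g$ tending to zero.

The rate \eqref{rate} follows by scaling. Fix $r\le N$, put $c(t)=\cosh\lambda_rt$, and substitute $x=c(t)\tilde x$. This multiplies $f_d$ by $c(t)^{d-1}$ and $\Phi(t,s)$ by $c(s)/c(t)\le e^{\lambda_r|t-s|}$. By \eqref{margin} and \eqref{zh2}, the new system satisfies the hypotheses of Theorem \ref{th2} with $r$ in place of $N$. By \eqref{int} and induction on $d$, the construction applied to it produces $c^{d-1}F_d$, $c^{d-1}h_d$ and $c^{d-1}g_d$ in place of $F_d$, $h_d$ and $g_d$. Thus $c^{r-1}h_r$ and $c^{r-1}g_r$ have bounded coefficients, which is \eqref{rate}. \qed

\medskip

\noindent{\bf Remark.} The estimates \eqref{data} are given in Theorem \ref{th1}, but their existence needs no spectral theory either. Suppose that $\Sigma(A_i)=[a_i,b_i]$ and that the growth is nonuniformly bounded, that is, $\|\Phi_i(t,s)\|\le Ke^{a|t-s|+\varepsilon|s|}$. Then $\chi=\limsup_{t\to+\infty}t^{-1}\log\|\Phi_i(t,0)\|$ is finite. Let $A_i-\gamma I$ have a dichotomy with projections $P$. If $P=I$, then $\chi\le\gamma+\alpha<\gamma$. If $P\ne I$, a nonzero $v\in\ker P(0)$ satisfies $|v|\le Ke^{-(\gamma+\beta-\nu)t}|\Phi_i(t,0)v|$ for $t\ge0$, so $\chi>\gamma$. It follows that $\chi\in[a_i,b_i]$ and that $P=I$ for every $\gamma>b_i$. This is the first line of \eqref{data}, for any $\rho_i>b_i$. Reversing time gives the second, for any $\sigma_i<a_i$.

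\section{Proof of Proposition \ref{pr3}}\label{s3}

Let $r\ge2$ and $0<\delta<r+1$. Choose $M>0$ so large that $\theta=e^{\pi/(2M)}$ satisfies $10r(\theta-1)<r+1-\delta$. Put $\langle t\rangle=\sqrt{1+t^2}$ and $\psi(t)=\langle t\rangle\sin^2(M\log\langle t\rangle)$, and consider the analytic planar system
\begin{equation}\label{ex}
\dot x_1=-\dot\psi(t)\,x_1+\frac{x_2^r}{\cosh\delta t},\qquad
\dot x_2=(10+\dot\psi(t))\,x_2 .
\end{equation}
We have $|\dot\psi|\le1+M$ and $0\le\psi(t)\le1+|t|$. The latter gives
\begin{equation}\label{psi}
|\psi(t)-\psi(s)|\le1+|t-s|+\min\{|t|,|s|\}.
\end{equation}
So \eqref{lin} holds with $\varrho=1$ and the intervals $[-1,1]$ and $[9,11]$, and the only nonlinear coefficient is $O(e^{-\delta|t|})$.

Suppose that $x=y+h(t,y)$ puts \eqref{ex} in normal form to order $r$. All powers $y_2^d$ with $d\ge2$ are nonresonant in both components, so $g$ vanishes on $y_1=0$. By \eqref{conj}, the coefficient $u(t)$ of $y_2^r$ in the first component of $h$ satisfies $\dot u+\dot wu=1/\cosh\delta t$, where $w(t)=10rt+(r+1)\psi(t)$. Thus
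\[
u(t)=e^{-w(t)}\Big(u(0)+\int_0^t\frac{e^{w(s)}}{\cosh\delta s}\,ds\Big).
\]
For a large integer $l$ define $0<S<T$ by $M\log\langle S\rangle=(l-\frac12)\pi$ and $M\log\langle T\rangle=l\pi$. Then $\psi(S)\ge S$, $\psi(T)=0$, and $T/S\to\theta$ as $l\to\infty$. Keeping only the integral over $[S,S+1]$, and using that $\dot w$ is bounded, we find
\[
u(T)\ge c_0\,e^{(r+1-\delta)S-10r(T-S)}-|u(0)|
\]
with $c_0>0$ independent of $l$. By the choice of $M$ the right side tends to infinity. So $h$ cannot have bounded coefficients. \qed

\medskip

The same example, with $r=2$ and $\delta=1$, shows that closeness cannot be dropped from Theorem \ref{th1}. For each scalar block, the values of $\gamma$ that give a dichotomy form two disjoint open half-lines, one for $P=0$ and one for $P=I$. By \eqref{psi} the two spectra are therefore intervals contained in $[-2,2]$ and $[8,12]$, and $y_2^2$ is nonresonant for them in both components. Since $A$ is bounded, \eqref{data} holds with $\mu_i=\nu_i=2/7$ and $-\alpha_i=\beta_i=2$ once the intervals $[\sigma_i,\rho_i]$ are wide enough. With $k=7/2$, every hypothesis of Theorem \ref{th1} except closeness is then satisfied, yet no normalization has bounded coefficients.

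\end{document}
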